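# An Alternating Router Architecture for High-Fidelity Entanglement at Nearly Full Rate in Repeater Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum routers protect entanglement from channel loss by pairing multiplexed memories as soon as they are heralded. Reassigning memories to the lagging link shortens the remaining wait, but existing guarantees for this technique cover a single repeater whose neighbors have memories to spare. Here we extend it to chains of any length. Neighboring routers take turns sending, photons are heralded at the receiver, and each router divides its registers between its links using only local information. With $m\ge60$ registers per router and link success probability $p\le0.01$, the chain loses at most a fraction $Q/m$ of its ideal rate and stores on average at most $Q$ idle qubits per link, where $Q=\sqrt{16+2.2mp}$. These bounds are independent of the chain length, and we prove converse bounds of the same order. Midpoint heralding cannot achieve this: with two or more routers, every policy loses a fraction of at least $0.16/\sqrt m$ of the rate and must trade rate against fidelity. All results are analytical.

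## Introduction

Quantum networks supply distant users with entanglement for key distribution, computing and sensing. Fiber loss limits direct transmission [1], so long connections are divided into links joined by quantum repeaters [2]. Links succeed at random times, and the qubits that succeed first decohere while they wait.

Lee et al. [3] addressed this with a quantum router, in which a photonic switch can pair any of $m$ registers. For one router with fixed left and right banks, they bounded the mean number of waiting qubits by $\sqrt{m/2}$ and the fractional rate loss by $1/\sqrt{2m}$. Their simulations showed the fidelity approaching a channel-loss-invariant value as $m$ grows. They also noted that reassigning registers between banks can lower the rate loss to $\sqrt{p/m}$, where $p$ is the success probability of an attempt. Their treatment of chains was qualitative.

Two recent works develop this reassignment. Elsayed and Rizk [4] bound the rate and fidelity of an asymmetric repeater that cancels its expected mismatch in each cycle. Grimbergen et al. [5] analyze a repeater that points all free registers at the lagging link, and find large fidelity gains when $mp<1$. Both consider one repeater whose neighbors can serve every attempt it requests. Analyses of multiplexed chains have generally kept the assignment fixed [6–8]. In a chain, an extra attempt heralded at the midpoint also needs a register at the neighboring router, which has another link to serve.

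Here we prove that this obstacle limits every midpoint-heralded policy, and we introduce an architecture that removes it. We use sender–receiver links [9,10], but let each router choose where to send. The chain then attains the scaling of a single dynamically multiplexed repeater, at any length.

The design draws on chained flexibility [11] and two-choice allocation on graphs [12], and our proof adapts the exponential potential of Ref. [13]. For classical greedy allocation, the mean load difference across an edge is known to be bounded [14]. Those results do not apply directly here, because a router has finite memory, acts in batches, and slows down with every qubit it stores.

## Results

### Router Architecture

Consider clients at nodes $0$ and $n+1$, joined by $n$ routers. Link $i$ connects nodes $i-1$ and $i$. Each router has $m$ registers and each client has $m/2$. One *cycle* is the one-way flight time between neighbors. Attempts succeed independently with probability $p$. Throughout,

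$$m\ge60\text{ is even},\qquad 0<p\le0.01,\qquad \mu=mp .$$

As in the rate analysis of Ref. [3], local operations take negligible time, swaps always succeed, and a register that holds entanglement makes no distant attempts. Clients use their qubits as soon as they are heralded, as in key distribution.

There are two kinds of attempt.

- A *midpoint attempt* occupies one register at each end for one cycle. Both ends then learn the outcome.
- A *directed attempt* occupies one register of the sender for two cycles. The receiver learns the outcome after one cycle, and needs a register only momentarily unless the attempt succeeds. The sender learns the outcome after two cycles.

Both kinds cost two register-cycles, so the chain can deliver at most $\mu/2$ pairs per cycle. We write the long-run rate as

$$R=(1-\varepsilon)\,\mu/2$$

and call $\varepsilon$ the *rate loss*.

A qubit *idles* from the moment its router learns that it is entangled until it is swapped. Let $\tau$ be the total idling time of the $2n$ router qubits that make up a delivered pair, and let $\langle\cdot\rangle$ denote the average over delivered pairs.

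We model storage as depolarization with a lifetime of $T$ cycles, and all other errors as Pauli noise. Let $F_0$ be the fidelity of a pair with $\tau=0$. This is the channel-loss-invariant value. It includes gate errors, noise from local pairing, and the wait for heralds, which totals two cycles per link for either kind of attempt. One depolarizing event makes the pair maximally mixed, so the mean fidelity is

$$F=F_0-\left(F_0-\tfrac14\right)\delta,\qquad \delta=\langle1-e^{-\tau/T}\rangle\le\langle\tau\rangle/T. \tag{1}$$

Our *alternating chain* uses only directed attempts. Even nodes take their turns at even times and odd nodes at odd times. On its turn, a router does the following.

1. **Confirm.** It reads the acknowledgments for its previous photons and frees the registers that failed. It swaps left and right qubits, first in first out, until one side is empty.
2. **Receive.** It accepts up to $q=\lfloor m/12\rfloor$ successes on each link, but none on a link that it closed on its previous turn. It acknowledges these, reports the rest as failures, and swaps again. Some number $z\ge0$ of qubits remains, all on one link, which we call the link *ahead*.
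3. **Send.** If $z<m/4$, it sets
$$y=\min\left\{\left\lfloor\frac{(1-p)z}{2p}\right\rfloor,\ \frac m2-z\right\}, \tag{2}$$
and sends $m/2-z-y$ photons on the link ahead and $m/2+y$ on the other. If $z\ge m/4$, it *closes* the link ahead and sends all $m-z$ photons on the other.

A client accepts up to $q$ successes and sends $m/2$ photons on each turn.

Because turns alternate, a router's registers become free just as its neighbors' photons arrive, so no registers are reserved for receiving. The router also knows every earlier outcome on both of its links when it decides where to send.

### Rate and Fidelity

**Theorem 1.** *Let $Q=\sqrt{16+2.2\mu}$. For every $n\ge1$, the alternating chain stores on average at most $(n+1)Q$ idle qubits, and*

$$\varepsilon\le\frac Qm\le\frac4m+\frac32\sqrt{\frac pm},\qquad \langle\tau\rangle\le\frac{2.2\,(n+1)\,Q}{\mu}. \tag{3}$$

Supplementary Note 2 proves this and extends it to links with unequal losses.

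At $m=1/p$, the rate loss is at most $4.3p$ and the idling time is at most $9.4$ cycles per link, however lossy the links are. As $\mu$ grows, $F$ approaches $F_0$ with error $O(n/(T\sqrt\mu))$.

For example, take the value $p=8\times10^{-4}$ from Ref. [3] and $m=1250$. The fixed-bank bounds of Ref. [3] give a rate loss of $2\%$ and about $51$ cycles of idling for one router. Equation (3) gives $0.35\%$ and $9.4$ cycles per link for any number of routers.

### Limits on Other Policies

A *policy* may choose its attempts using all past outcomes anywhere in the chain. It may swap heralded qubits in any order, delay swaps, and discard qubits. This includes dynamic assignment, cutoffs and last-in-first-out pairing.

**Theorem 2.** *Let $n\ge2$ and $r=\lfloor n/2\rfloor$. Every policy that uses only midpoint attempts, even with unlimited client registers, satisfies*

$$\varepsilon\ge\frac{0.16}{\sqrt m},\qquad \varepsilon+\delta\ge\frac1{10\sqrt{1+\mu\lceil T/r\rceil}}. \tag{4}$$

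The proof is in Supplementary Note 3. The alternating chain therefore has a higher rate than every midpoint policy whenever $16/m+2.2p<0.0256$. For $p=8\times10^{-4}$, this holds for all $m\ge672$.

At fixed $\mu$ and with $T\ge n$, the improvement is quadratic:

| | Any midpoint policy | Alternating chain |
|---|---|---|
| Rate loss $\varepsilon$ | $\Omega(1/\sqrt m)$ | $O(1/m)$ |
| Combined loss $\varepsilon+\delta$ | $\Omega(1/\sqrt m+\sqrt{n/T})$ | $O(1/m+n/T)$ |

Neither global information nor mixing the two kinds of attempt improves the orders in Theorem 1.

**Theorem 3.** *There is an absolute constant $c>0$ such that, for $n\ge2$, every policy using midpoint and directed attempts has $\varepsilon\ge c\sqrt{1+\mu}/m$. If $\varepsilon\le c/\sqrt{1+\mu}$, then also $\langle\tau\rangle\ge cn\sqrt{1+\mu}/\mu$.*

The proof is in Supplementary Note 4. The condition on $\varepsilon$ excludes policies that avoid idling by discarding many pairs. The alternating chain meets it whenever $1/m+p\le c/4$.

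## Discussion

The alternating chain uses the same registers and switchboard as a dynamically assigned router. The hardware change is that each link has a heralding station at both ends, with a switch between sending and receiving, and none in the middle. Cavity-scattering protocols [15] already herald at the receiver. In the Barrett–Kok protocol [16], the ideal success probability depends on the product of the two arm transmissivities, so moving the station preserves $p$. Only empty registers act as receivers, so receiving adds no interaction noise to stored qubits. In a larger network, Theorem 1 applies to each flow that has its own path, registers and optical modes.

The comparison has three limitations.

- It assumes that both kinds of attempt have the same $p$ and produce the same state. Unbalanced arms change the effects of dark counts and dispersion [17]. Single-click protocols have a higher $p$ at the midpoint, and midpoint-source links [10] lie outside our model.
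- It neglects local operation times. These lengthen the cycle and can favor midpoint links [10] by more than a small gain in $\varepsilon$.
- It concerns swapping without distillation. The baseline $F_0$ still falls with the number of routers and with switch loss.

In conclusion, a router chain of any length can run within $O(\sqrt{1+mp}/m)$ of its ideal rate while keeping the idling time per link independent of channel loss, using $m\sim1/p$ registers and local information. Midpoint heralding cannot do so once there are two routers. The optimal constants and the extension to probabilistic swaps remain open.

## References

1. S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).
2. H.-J. Briegel, W. Dür, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **81**, 5932 (1998).
3. Y. Lee, E. Bersin, A. Dahlberg, S. Wehner and D. Englund, arXiv:2005.01852.
4. K. S. Elsayed and A. Rizk, arXiv:2604.24554.
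5. J. Grimbergen, S. Kar, M. van Hooft, C. Bradley and S. Wehner, arXiv:2607.07539.
6. O. A. Collins, S. D. Jenkins, A. Kuzmich and T. A. B. Kennedy, Phys. Rev. Lett. **98**, 060502 (2007).
7. W. Dai and D. Towsley, arXiv:2111.10994.
8. S. Haldar et al., arXiv:2401.13168.
9. W. J. Munro et al., Nat. Photonics **4**, 792 (2010).
10. C. Jones, D. Kim, M. T. Rakher, P. G. Kwiat and T. D. Ladd, arXiv:1505.01536.
11. W. C. Jordan and S. C. Graves, Manage. Sci. **41**, 577 (1995).
12. K. Kenthapadi and R. Panigrahy, "Balanced allocation on graphs," Proc. SODA (2006).
13. Y. Peres, K. Talwar and U. Wieder, Random Struct. Algorithms **47**, 760 (2015).
14. S. Olesker-Taylor, T. Sauerwald and L. Zanetti, as reported in O. Okechukwu, arXiv:2609.38726.
15. L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. **92**, 127902 (2004).
16. S. D. Barrett and P. Kok, Phys. Rev. A **71**, 060310 (2005).
17. G. Avis, R. Knegjens, A. S. Sørensen and S. Wehner, arXiv:2305.09635.

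# Supplementary Information

## Supplementary Note 1: Averages and Register Accounting

An overline denotes an expectation averaged over the first $L$ cycles, as $L\to\infty$. Averages $\langle\cdot\rangle$ are ratios of expected totals over the pairs delivered by time $L$. A success that is not part of such a pair is *wasted*. We assign an outcome to every attempt, even if the receiver refuses it. If the limits do not exist, our bounds hold along every subsequence on which they do.

We allow unequal links. Suppose that link $i$ has success probability $p_i$, and that each of its two nodes contributes $a_i$ registers, where

$$a_ip_i=\mu/2,\qquad m/2\le a_i\le\kappa m/2 .$$

The main text is the case $\kappa=1$.

Let $x_i$ be the number of attempts launched on link $i$ in a cycle, and let $W_i$ be the rate of wasted successes on that link. Then $p_i\overline{x_i}=R+W_i$, so $\overline{x_i}=(1-\varepsilon)a_i+W_i/p_i$.

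Let $H$ be the total number of idle qubits. Summing idling times gives $R\langle\tau\rangle\le\overline H$. The chain has $2\sum_ia_i$ registers and each attempt costs two register-cycles, so $2\sum_i\overline{x_i}+\overline H\le2\sum_ia_i$. Hence

$$R\langle\tau\rangle\le\overline H\le2\varepsilon\sum_ia_i-2\sum_i\frac{W_i}{p_i}. \tag{S1}$$

We also need three moment bounds. If $\xi$ is a signed sum of independent centered Bernoulli variables with total variance $v$, then

$$\mathbb E\xi^4\le v+3v^2,\qquad \mathbb E|\xi|^3\le v\sqrt{1+3v},\qquad \mathbb E|\xi|\ge\frac v{\sqrt{1+3v}}. \tag{S2}$$

The first follows by expanding the fourth power, and the second by Cauchy–Schwarz. The third follows from Hölder's inequality in the form $(\mathbb E\xi^2)^3\le(\mathbb E|\xi|)^2\,\mathbb E\xi^4$.

## Supplementary Note 2: Rate of the Alternating Chain

For unequal links, label a router's link ahead by $+$ and its other link by $-$. If $z<m/4$, the router sends $a_+-z-y$ and $a_-+y$ photons, with $y$ from Eq. (2). Otherwise it closes the link ahead and sends $0$ and $a_-+y$ photons, with $y=m/2-z$. Clients send $a_i$ photons. We prove

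$$\varepsilon\le\frac{Q_\kappa}m,\qquad R\langle\tau\rangle\le\overline H\le\kappa(n+1)Q_\kappa,\qquad Q_\kappa=\sqrt{(4+3\ln\kappa)^2+2.2\mu}. \tag{S3}$$

For $\kappa=1$ we have $Q/m<0.07$, so $R>0.465\mu$ and Theorem 1 follows.

**Feasibility.** Let $h_i(k)$ be the number of pairs accepted on link $i$ up to and including time $k$, with $h_i(0)=0$. When router $j$ sends, $z=|h_j-h_{j+1}|$.

From one turn to the next, a link gains at most $2q\le m/6$ pairs, and a link that the router closed gains none. By induction, $|h_j-h_{j+1}|\le5m/12$ at all times. The photon numbers therefore satisfy $0\le x_i\le2a_i$. While receiving, a router holds at most $5m/12+2q\le7m/12$ qubits, so it always has free registers.

**Parameters.** These are used only in the analysis:

$$g=3.75+2.5\ln\kappa,\qquad P=\sqrt{g^2+2.06\mu},\qquad A=P+g,\qquad K=\frac{1.03\mu}A,$$

$$\alpha=A/m,\qquad\lambda=1-e^{-\alpha},\qquad\theta=\lambda\mu/2 .$$

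They satisfy $A\ge7.5+5\ln\kappa$ and $A/2+K=P$. We give link $i$ the weight $\phi_i=a_ie^{-\alpha h_i}$, so that lagging links weigh more.

**One link.** Let $B\sim\mathrm{Bin}(x,p_i)$ with $x\le2a_i$, so that $\mathbb EB\le\mu\le q$. Then $\mathbb Ee^{-\alpha B}=(1-\lambda p_i)^x\le e^{-\theta x/a_i}$. The acceptance limit adds

$$e^{-\alpha\min(B,q)}-e^{-\alpha B}\le\lambda e^{-\alpha q}(B-q)^+\le\lambda e^{-\theta x/a_i}\binom B{q+1}.$$

Since $q+1\ge6$ and $\mu<12p(q+1)$, Stirling's lower bound gives

$$\mathbb E\binom B{q+1}\le\frac{\mu^{q+1}}{(q+1)!}\le\frac{(12ep)^6}{\sqrt{12\pi}}\le0.02p .$$

Therefore

$$\mathbb Ee^{-\alpha\min(B,q)}\le e^{0.02\lambda p}\,e^{-\theta x/a_i}. \tag{S4}$$

**One node.** Stored qubits reduce a router's number of attempts. The next lemma shows that favoring the heavier link makes up for all but $K$ of the lost attempts.

**Lemma.** *On any node's turn, with sums over its links,*

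$$\sum_i\phi_i\left[e^{-\theta x_i/a_i}+2\sinh\theta\cdot\mathbf 1\{\text{the node closes }i\}\right]\le e^{-\theta(1-K/m)}\sum_i\phi_i. \tag{S5}$$

*Proof.* The claim is immediate for clients and for routers with $z=0$, since then $x_i=a_i$.

*Case $1\le z<m/4$.* We must show

$$e^{-\alpha z}a_+\left(e^{\theta(z+y)/a_+}-1\right)+a_-\left(e^{-\theta y/a_-}-1\right)\le\left(e^{\theta K/m}-1\right)\left(a_+e^{-\alpha z}+a_-\right).$$

For every real $s$, the function $a(e^{s/a}-1)$ is nonincreasing in $a>0$. The right side increases with $a_\pm$. It thus suffices to take $a_\pm=m/2$.

Put $\beta=\lambda p$, $d=z+2y$, $u=\alpha z/2$ and $s=\beta d/2$. Equation (2) gives $d\le z/p$, so $0\le s\le u$. The inequality becomes

$$e^{\beta z/2}\cosh(u-s)\le e^{\beta K/2}\cosh u .$$

On $[0,u]$, $\tanh$ is concave and nonnegative, so

$$\ln\cosh u-\ln\cosh(u-s)=\int_{u-s}^u\tanh t\,dt\ge\frac s2\tanh u .$$

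It remains to show that $z-(d/2)\tanh u\le K$.

If $y=m/2-z$, then $d\ge3m/4$. Concavity gives $\tanh u\ge(4z/m)\tanh(A/8)\ge8z/(3m)$. Hence $z-(d/2)\tanh u\le0$.

Otherwise $d\ge z/p-2\ge0.98z/p$. The expression is then nonpositive unless $\tanh u<p/0.49$. In that event $u<0.021$, so $\tanh u\ge0.999u$ and

$$z-\frac d2\tanh u\le z-\frac{0.244\,\alpha z^2}p\le\frac p{0.976\,\alpha}\le K .$$

*Case $m/4\le z\le5m/12$.* We prove Eq. (S5) with $K$ replaced by $0$. With $y=m/2-z$, it reads

$$a_+e^{-\alpha z}\left(e^{2\theta}+e^\theta-2\right)\le a_-\left(1-e^{-\theta y/a_-}\right).$$

By concavity, the right side is at least $y(1-e^{-\theta})$. On the left,

$$e^{2\theta}+e^\theta-2=(e^\theta-1)(e^\theta+2)\le3e^{2\theta}(1-e^{-\theta}),$$

and $2\theta\le Ap\le0.01A$. With $t=z/m$, it therefore suffices that

$$3\kappa\,e^{-A(t-0.01)}\le1-2t\qquad\text{for }\tfrac14\le t\le\tfrac5{12}.$$

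The left side is convex in $t$, so we check the endpoints. Since $A\ge7.5+5\ln\kappa$, its values there are at most $3e^{-1.8}<1/2$ and $3e^{-3}<1/6$. ∎

**The chain.** Let $C_k$ be the total weight of the links closed at time $k$, with $C_{-1}=0$. Define

$$Z_k=\sum_i\phi_i(k)+2\sinh\theta\;C_{k-1}.$$

At time $k$, exactly one end of each link has a turn. Condition on the history up to that time.

If the other end did not close link $i$ at time $k-1$, Eq. (S4) bounds $\mathbb E\phi_i(k+1)/\phi_i(k)$. If it did, then $\phi_i(k+1)=\phi_i(k)=\phi_i(k-1)$. Since $x_i\le2a_i$, this common value is at most

$$\phi_i(k)\,e^{-\theta x_i/a_i}+(1-e^{-2\theta})\,\phi_i(k-1).$$

Summing over links, and using $1-e^{-2\theta}=2e^{-\theta}\sinh\theta$, we obtain

$$\mathbb E[Z_{k+1}\mid\text{history}]\le e^{0.02\lambda p}\sum_i\phi_i(k)e^{-\theta x_i/a_i}+2\sinh\theta\,\left(C_k+e^{-\theta}C_{k-1}\right).$$

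Now apply the lemma at every node that has a turn. The right side is at most $\rho Z_k$, where

$$\rho=\exp\left[0.02\lambda p-\theta(1-K/m)\right]\ge e^{-\theta}.$$

Thus $\mathbb EZ_k\le\rho^kZ_0$. Since $e^{-\alpha\min_ih_i(k)}\le Z_k$, Jensen's inequality gives

$$\mathbb E\min_ih_i(k)\ge\frac{k\ln(1/\rho)-\ln Z_0}\alpha .$$

The chain length enters only through $Z_0$, which does not affect the long-run rate.

First-in-first-out swapping joins the $\ell$-th accepted pairs of all links. At least $\min_ih_i(k)$ pairs are therefore delivered by time $k+1$, and

$$R\ge\frac{\ln(1/\rho)}\alpha=\frac\lambda\alpha\cdot\frac\mu2\left(1-\frac{K+0.04}m\right).$$

Using $\lambda/\alpha\ge1-\alpha/2$, we find

$$m\varepsilon\le A/2+K+0.04=P+0.04\le1.011P\le Q_\kappa .$$

Equation (S1) gives the rest of Eq. (S3). ∎

## Supplementary Note 3: Limits of Midpoint Heralding

Take two adjacent routers and number their links $1,2,3$. In a given cycle, let $x_i$ and $G_i$ be the numbers of attempts and successes on link $i$. The number of their registers that make no attempt is

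$$U=(m-x_1-x_2)+(m-x_2-x_3).$$

Both terms are nonnegative, so $|x_1-x_3|\le U$. The outer links can thus be steered relative to each other only by giving up attempts.

Heralded qubits arrive at the two routers at rate $p(2m-\overline U)$, and delivered pairs use them at rate $4R$. If $W$ is the rate of the remainder, then

$$p\overline U+W=2\varepsilon\mu. \tag{S6}$$

Let $\xi=G_1-G_3-p(x_1-x_3)$. Given the past and the choice of attempts, $\xi$ is centered with variance $v=p(1-p)(x_1+x_3)$. We have

$$v\le2\mu,\qquad\overline v\ge\gamma\mu,\qquad\text{where }\gamma=(1-p)(1-\varepsilon).$$

**Rate.** We use a drift argument of the kind standard in queueing theory. Let $Y$ be the number of stored left qubits minus the number of stored right qubits, summed over the two routers. Then $|Y|\le U$, so $\overline{|Y|}\le2\varepsilon m$.

Swaps preserve $Y$, and each discarded qubit changes it by one. One cycle therefore changes $Y$ by $\xi+\eta$, where $\overline{|\eta|}\le p\overline U+W=2\varepsilon\mu$.

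Put $b=\sqrt{2m}$. Let $f$ satisfy $f(0)=f'(0)=0$ and $f''(t)=(b-|t|)^+$, so that $|f'|\le b^2/2$. Taylor's formula with integral remainder and Eq. (S2) give, conditionally,

$$\mathbb E[f(Y+\xi)-f(Y)]\ge\tfrac12\mathbb E\left[\xi^2\left(b-|Y|-\tfrac13|\xi|\right)\right]\ge\tfrac v2\left(b-|Y|-\tfrac13\sqrt{1+6\mu}\right).$$

Adding $\eta$ lowers $f$ by at most $b^2|\eta|/2$. Since $Y$ is bounded, the average change of $f(Y)$ is zero. Hence

$$\gamma\mu\left(b-\tfrac13\sqrt{1+6\mu}\right)\le2\mu\cdot2\varepsilon m+b^2\cdot2\varepsilon\mu=8\varepsilon\mu m,$$

and so

$$\varepsilon\sqrt m\ge\frac\gamma8\left(\sqrt2-\tfrac13\sqrt{1/m+6p}\right)\ge0.1652\,\gamma .$$

If $\varepsilon\sqrt m<0.16$, then $\gamma>0.969$ and the right side exceeds $0.16$. This contradiction proves the first bound in Eq. (4).

**Fidelity.** Fix an integer $w\ge1$, and let $M$ be the sum of $\xi$ over a window of $w$ consecutive cycles. The terms are martingale increments, so averaging over windows gives $\overline{M^2}\ge\gamma\mu w$.

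To bound the fourth moment, pad links 1 and 3 to $m$ attempts per cycle with dummy attempts that the policy never sees. The padded centered sum has $2mw$ independent terms, and its conditional mean given the real history is $M$. By Jensen's inequality and Eq. (S2), $\mathbb EM^4\le2\mu w+12\mu^2w^2$. Hölder's inequality then gives

$$\overline{|M|}\ge\frac{\gamma^{3/2}\mu w}{\sqrt{2+12\mu w}}. \tag{S7}$$

For an upper bound, consider a delivered pair whose three links were heralded at times $t_1,t_2,t_3$. Its idling time $\sigma$ at the two routers satisfies

$$\sigma\ge|t_1-t_2|+|t_2-t_3|\ge|t_1-t_3| .$$

This pair contributes to the window sum of $G_1-G_3$ only if exactly one of $t_1,t_3$ lies in the window. That happens for at most $2\min(\sigma,w)$ windows. A wasted success contributes to at most $w$ windows. By Eq. (S6),

$$\overline{|M|}\le2R\langle\min(\sigma,w)\rangle+w\left(W+p\overline U\right)\le\mu w\left[\langle\min(\sigma/w,1)\rangle+2\varepsilon\right].$$

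If $\varepsilon\le0.1$, then $\gamma^{3/2}/\sqrt{12}>1/5$, and Eq. (S7) yields

$$\langle\min(\sigma/w,1)\rangle+2\varepsilon\ge\frac1{5\sqrt{1+\mu w}}. \tag{S8}$$

For $\varepsilon>0.1$, Eq. (S8) is trivial.

Finally, choose $r$ disjoint pairs of adjacent routers, with idling times $\sigma_1,\dots,\sigma_r$, and set $w=\lceil T/r\rceil$. Since $\tau\ge\sum_\ell\sigma_\ell$, concavity gives

$$2\left(1-e^{-\tau/T}\right)\ge\min(\tau/T,1)\ge\frac1r\sum_{\ell=1}^r\min(\sigma_\ell/w,1).$$

Averaging and applying Eq. (S8) proves the second bound in Eq. (4). ∎

## Supplementary Note 4: Optimality

Here $\kappa=1$, and $c_1,c_2$ denote positive absolute constants. We may assume $\varepsilon\le1/2$, since Theorem 3 is otherwise trivial for $c\le1/2$. Thus $R\ge\mu/4$. We let the policy see every outcome one cycle after launch. With $W=\sum_iW_i$, Eq. (S1) gives

$$R\langle\tau\rangle+2W/p\le(n+1)m\varepsilon. \tag{S9}$$

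For a window of $w$ cycles, let $D_j$ be the number of left successes minus the number of right successes whose heralds fall in that window at router $j$. Refused successes are included.

A delivered pair that idles for time $\tau_j$ at router $j$ contributes to $D_j$ in at most $2\tau_j$ windows. A wasted success contributes in at most $w$ windows at each of two routers. Therefore

$$\sum_j\overline{|D_j|}\le2R\langle\tau\rangle+2wW. \tag{S10}$$

We now choose $w$ so that the left side is at least $c_1n\sqrt{1+\mu}$.

*Case $\mu>1/24$.* Take $w=1$. Condition on the history up to the previous cycle, including the choice of attempts launched then. Now $D_j$ is a constant plus a centered sum $\xi_j$, which comes from the newly launched attempts that $j$ learns of after one cycle. Each such attempt occupies a register of a neighbor of $j$, so the variance satisfies $v_j\le2\mu$.

The constant equals $\mathbb ED_j$, so $\mathbb E|\xi_j|\le2\mathbb E|D_j|$. By Eq. (S2), $\mathbb E|D_j|\ge v_j/(2\sqrt{1+6\mu})$.

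Every attempt on the $n-1$ inner links becomes known to some router after one cycle. Hence $\sum_j\overline{v_j}\ge(1-p)(n-1)R$. Since $n\ge2$ and $\mu\ge(1+\mu)/25$, the claimed bound follows.

*Case $\mu\le1/24$.* Take $w=\lfloor1/(24\mu)\rfloor$, and let $J$ be the total number of successes counted in $D_j$. Then

$$|D_j|\ge\mathbf 1\{J=1\}\ge J-J(J-1).$$

The relevant attempts are launched during $w+1$ cycles by three nodes, so there are at most $3m(w+1)\le6mw$ of them. Order them by launch time, breaking ties arbitrarily. Given that one succeeds, the expected number of later successes is at most $6\mu w\le1/4$. Thus $\mathbb E[J(J-1)]\le\mathbb EJ/2$, and

$$\overline{|D_j|}\ge\overline J/2\ge Rw\ge1/192 .$$

In both cases, Eq. (S10) gives

$$R\langle\tau\rangle+wW\ge c_2n\sqrt{1+\mu}. \tag{S11}$$

Since $w\le2/p$, comparison with Eq. (S9) yields $\varepsilon\ge c_2\sqrt{1+\mu}/(2m)$.

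Since $w\mu\le1+\mu$, Eq. (S9) also gives $wW\le n(1+\mu)\varepsilon$. If $\varepsilon\le c_2/(2\sqrt{1+\mu})$, this is at most half of the right side of Eq. (S11). Using $R\le\mu/2$, we conclude that $\langle\tau\rangle\ge c_2n\sqrt{1+\mu}/\mu$. Theorem 3 follows with $c=\min(c_2,1)/2$. ∎
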